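\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Minimality Without Moments: Skorokhod Embeddings for Arbitrary Starting and Target Distributions}
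\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a Skorokhod embedding in real Brownian motion to be minimal, with no assumption on the starting or target distribution. This was done by \citet{Cox:08} when both distributions are integrable. The general conditions compare expected local times with bounded potentials.

A constant $K\in[0,\infty]$, computed from the two distributions, separates two regimes. If $K$ is finite, as it is in the integrable case, an embedding is minimal exactly when its expected local time at zero equals $K$. If $K$ is infinite, there is always an embedding which is minimal in one filtration and not in a larger one, so that the law of the stopped process cannot decide minimality.
\end{abstract}

\section{Introduction}

Given a real Brownian motion $B$ with $B_0\sim\mu_0$ and a probability measure $\mu$ on $\R$, the embedding problem of \citet{Skorokhod:65} asks for a finite stopping time $T$ with $B_T\sim\mu$. Its many solutions are surveyed by \citet{Obloj:04}. By recurrence a solution exists for every pair $\mu_0,\mu$, so one needs a way of discarding the wasteful ones. The standard way is due to \citet{Monroe:72}:

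\begin{definition}\label{def:minimal}
A finite stopping time $T$ is \emph{minimal} if every (possibly randomised) stopping time $S\le T$ with $B_S\sim B_T$ is almost surely equal to $T$.
\end{definition}

Monroe proved that, when $B_0=0$ and $\mu$ is centred, $T$ is minimal if and only if $B_{t\wedge T}$ is uniformly integrable. \citet{CoxHobson:06} treated integrable targets with any mean, and \citet{Cox:08} allowed any integrable starting law as well. To state his result, write $H_a$ for the hitting time of $a$ and $u_\mu(x)=-\int|x-y|\,\mu(dy)$. Put $C=\sup_x\{u_\mu(x)-u_{\mu_0}(x)\}$, and let $\scA\subseteq[-\infty,\infty]$ be the set of points at which $u_{\mu_0}-u_\mu+C$ has limit zero. Let $H_\scA$ be the hitting time of $\scA$, and let $a_-=\inf\scA$ and $a_+=\sup\scA$.

\begin{theorem}[\citet{Cox:08}; Theorem 4.7 of the arXiv version]\label{thm:cox}
Suppose that $\mu_0$ and $\mu$ are integrable. An embedding $T$ of $\mu$ is minimal if and only if $T\le H_\scA$ and, as $\gamma\to\infty$,
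\[
\gamma\,\Pr(T>H_{-\gamma},B_0\ge a_-)\to0,\qquad \gamma\,\Pr(T>H_\gamma,B_0\le a_+)\to0 .
\]
The two limits may be replaced by the condition that, for all stopping times $S\le T$, we have $\E(B_T|\Fc_S)\le B_S$ on $\{B_0\ge a_-\}$ and $\E(B_T|\Fc_S)\ge B_S$ on $\{B_0\le a_+\}$.
\end{theorem}

The later characterisations known to us also need a first moment. For a fixed starting point and an integrable target, \citet{CoxKlimmek:14} show that the minimal embeddings are those of least expected local time, a property first considered by \citet{BertoinLeJan:92}. For diffusions, \citet{Hobson:15} characterises minimality through $\E(T)$ whenever an integrable embedding exists; this forces the target to be integrable in natural scale. Without a first moment there are results in one direction. For example, \citet{CoxPeskir:15} prove that their reversed barrier embedding is minimal, and \citet{GushchinUrusov} give a sufficient condition for processes other than Brownian motion.

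In this paper we remove integrability altogether. Let $L$ be the local time of $B$ at zero. In place of $u_\mu$, which may be identically $-\infty$, we use the potential $v_\mu$ for Brownian motion killed at zero, which is always finite. Our main result, Theorem~\ref{thm:main}, says that for arbitrary $\mu_0$ and $\mu$ an embedding $T$ is minimal if and only if there is one sequence of finitely supported probability measures $w_n$ such that
\begin{equation}\label{eqn:intro}
\E\big(v_{w_n}(B_T)-v_{w_n}(B_S)\big)\longrightarrow\E(L_T-L_S)\qquad\text{for every }S\le T .
\end{equation}
The functions $v_{w_n}$ are bounded, piecewise linear, and concave on each side of zero. They take over the role played by $\pm x$ in Theorem~\ref{thm:cox}.

Whether this condition can be simplified depends only on $K=\sup_x\{v_\mu(x)-v_{\mu_0}(x)\}$. If $K<\infty$, it reduces to the single equation $\E(L_T)=K$ (Theorem~\ref{thm:finite}). This case contains Theorem~\ref{thm:cox}, and also many pairs in which neither law has a mean. If $K=\infty$, we construct an embedding whose minimality depends on the filtration (Theorem~\ref{thm:filtration}). A test on the law of the stopped process, such as uniform integrability or the tail condition above, therefore exists \emph{precisely} when $K<\infty$. In particular none exists when $B_0=0$ and $\mu$ is any non-integrable law.

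The proofs do not use the earlier characterisations. They rest on a short reduction argument, given in Section~\ref{sec:reduction}. In the last section we apply the results to the hitting time of an independent level with power-law tails, and find that it changes from minimal to non-minimal at the Cauchy exponent.

\section{The Potential of an Arbitrary Measure}\label{sec:potential}

Throughout, filtrations satisfy the usual conditions, $B$ is an $(\Fc_t)$-Brownian motion, and stopping times are almost surely finite unless we say otherwise. We write $\mu_S$ for the law of $B_S$, and $\ol B,\ul B$ for the running maximum and minimum. The local times $L^x_t$ are normalised so that $|B_t-x|-L^x_t$ is a local martingale, and $L=L^0$. For their basic properties see \citet[Chapter VI]{RevuzYor:99}.

Let $U$ be uniform on $(0,1)$ and independent of $\Fc_\infty$. Let $(\bar\Fc_t)$ be the usual augmentation of $(\Fc_t\vee\sigma(U))$, and use a bar in the same way for other filtrations. A \emph{randomised} stopping time is a stopping time of $(\bar\Fc_t)$. Such randomisation is also used in the proof of Theorem~\ref{thm:cox} in \citet{Cox:08}. Remark~\ref{rem:random} says what holds without it.

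For a finite measure $\nu$ define
\[
G(x,y)=|x|+|y|-|x-y|,\qquad v_\nu(x)=\int G(x,y)\,\nu(dy).
\]
Thus $G(x,y)=2(|x|\wedge|y|)$ if $xy>0$, and $G(x,y)=0$ otherwise. This is the potential used by \citet{BertoinLeJan:92}.

\begin{remark}\label{rem:props}
We will use the following elementary facts.
\begin{enumerate}
\item For $x\ge0$ we have $v_\nu(x)=2\int_0^x\nu((y,\infty))\,dy$, and symmetrically for $x\le0$. So $v_\nu$ is non-negative, Lipschitz, zero at $0$, concave on each half-line, and $o(|x|)$ at infinity. It is bounded if and only if $\nu$ is integrable.
\item In the sense of distributions, $v_\nu''=2\nu(\R)\delta_0-2\nu$.
\item Conversely, a function $\phi$ with the five properties listed in (i) equals $v_\nu$, where $\nu$ is the restriction of $-\frac12\phi''$ to $\R\setminus\{0\}$.
\item If $\nu$ is an integrable probability measure, then $v_\nu(x)=u_\nu(x)-u_\nu(0)+|x|$.
\end{enumerate}
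\end{remark}

For probability measures $\mu_0,\mu$ we set
\[
K(\mu_0,\mu)=\sup_{x\in\R}\{v_\mu(x)-v_{\mu_0}(x)\}\in[0,\infty].
\]
This is finite whenever $\mu$ is integrable, whatever $\mu_0$ may be. Since $|G(x,y)-G(x,z)|\le2|y-z|$, it is also finite whenever the two laws have a coupling with integrable difference. If $\mu_0$ is integrable and $\mu$ is not, it is infinite.

Let $\Wc$ be the set of finitely supported probability measures on $\R$. For stopping times $R\le S$ put
\[
\ell_{R,S}(x)=\E(L^x_S-L^x_R)\in[0,\infty].
\]

\begin{lemma}\label{lem:tanaka}
Let $R\le S$ be stopping times, $x\in\R$ and $w\in\Wc$. Then, with both sides possibly infinite,
\begin{align}
\ell_{R,S}(0)&=\ell_{R,S}(x)+v_{\mu_S}(x)-v_{\mu_R}(x),\label{eqn:tanaka}\\
\ell_{R,S}(0)&=\int\ell_{R,S}\,dw+\E\big(v_w(B_S)-v_w(B_R)\big).\label{eqn:tanakaw}
\end{align}
In particular $\ell_{R,S}(0)\ge K(\mu_R,\mu_S)$. If $\mu_R=\mu_S$ and $\ell_{R,S}(0)=0$, then $R=S$ a.s.
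\end{lemma}

\begin{proof}
The process $G(x,B_t)-L_t+L^x_t$ is a local martingale, and $0\le G(x,\cdot)\le2|x|$. Its increments after $R$ are therefore bounded up to the time
\[
\tau_n=S\wedge\inf\{t\ge R:(L_t-L_R)+(L^x_t-L^x_R)\ge n\}.
\]
Optional stopping gives \eqref{eqn:tanaka} with $\tau_n$ in place of $S$. Let $n\to\infty$, using monotone convergence for the local times and bounded convergence for $G$. Integrating \eqref{eqn:tanaka} against $w$ gives \eqref{eqn:tanakaw}, as $G$ is symmetric. Under the last hypothesis, \eqref{eqn:tanaka} shows that $\ell_{R,S}\equiv0$, and the occupation times formula gives $\E(S-R)=\int\ell_{R,S}(x)\,dx=0$.
\end{proof}

\section{Minimality: Reducing a Stopping Time}\label{sec:reduction}

The aim of this section is to show that the lower bound $K$ in Lemma~\ref{lem:tanaka}, when it is finite, can be attained \emph{before} any given embedding. We begin with a fact about convexity.

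\begin{lemma}\label{lem:convex}
If $q:\R\to[0,\infty)$ is continuous, and convex on each component of $\{q>0\}$, then $q$ is convex.
\end{lemma}

\begin{proof}
Let $a<x<b$, and let $c\ge0$ be the chord of $q$ over $[a,b]$. We need $q(x)\le c(x)$, and may assume $q(x)>0$. Let $(a',b')$ be the component of $(a,b)\cap\{q>0\}$ which contains $x$. Each of $a',b'$ is an endpoint of $[a,b]$ or a zero of $q$, so $q\le c$ at both points. Since $q$ is convex on $[a',b']$, it follows that $q(x)\le c(x)$.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $R\le T$ be stopping times with $K(\mu_R,\mu_T)<\infty$. Then there is a stopping time $S$ of the same filtration such that
\[
R\le S\le T,\qquad B_S\sim B_T,\qquad \ell_{R,S}(0)=K(\mu_R,\mu_T).
\]
\end{prop}

\begin{proof}
Write $K=K(\mu_R,\mu_T)$ and $g=K-v_{\mu_T}+v_{\mu_R}\ge0$. Let $\Tc$ be the set of stopping times $S$ with $R\le S\le T$ and $\ell_{R,S}(x)\le g(x)$ for all $x$. It contains $R$, and by monotone convergence it is closed under increasing limits. Starting from $S_0=R$, choose $S_{n+1}\in\Tc$ with $S_{n+1}\ge S_n$ and
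\[
\E(e^{-S_{n+1}})\le2^{-n}+\inf\{\E(e^{-S'}):S'\in\Tc,\ S'\ge S_n\}.
\]
Then $S=\lim S_n$ is a maximal element of $\Tc$. Indeed, if $S'\in\Tc$ and $S'\ge S$, then $\E(e^{-S})\le\E(e^{-S'})$, so $S'=S$ a.s.

Put $q=g-\ell_{R,S}\ge0$. By \eqref{eqn:tanaka},
\[
q=K-\ell_{R,S}(0)+v_{\mu_S}-v_{\mu_T}.
\]
Hence $q$ is continuous and
\[
q''=2(\mu_T-\mu_S)=2(\beta-\alpha),
\]
where $\alpha=\Pr(B_S\in\cdot\,,S<T)$ and $\beta=\Pr(B_T\in\cdot\,,S<T)$.

We claim that $\alpha(\{q>0\})=0$. If not, there is a point $z\in\supp(\alpha)$ with $q(z)>0$. Choose $\delta>0$ so that $q\ge2\delta$ on $I=(z-\delta,z+\delta)$, and let
\[
S'=T\wedge\inf\{t\ge S:B_t\notin I\}.
\]
Then $\Pr(S'>S)=\alpha(I)>0$. For $x\notin I$ we have $\ell_{S,S'}(x)=0$, while for $x\in I$ optional stopping gives
\[
\ell_{S,S'}(x)=\E\big(|B_{S'}-x|-|B_S-x|\big)\le2\delta\le q(x).
\]
So $S'\in\Tc$, which contradicts the maximality of $S$.

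By the claim, $q''=2\beta\ge0$ on the open set $\{q>0\}$, so $q$ is convex on $\R$ by Lemma~\ref{lem:convex}. Thus $\mu_T-\mu_S$ is a non-negative measure. Its total mass is zero, so $\mu_S=\mu_T$. Finally $\ell_{R,S}(0)\le g(0)=K$, and the reverse inequality is in Lemma~\ref{lem:tanaka}.
\end{proof}

Running the process for as long as an inequality between potentials permits is an old idea in the existence theory of embeddings; compare \citet{Rost:71}, \citet{Heath:74} and \citet{ChaconWalsh:76}. For a fixed starting point and an integrable target, \citet{Hobson:15} obtains a similar reduction by a different method, cutting $T$ short at a Root barrier. In the argument above, the comparison of total masses at the end replaces all estimates at infinity, and this is why no moments are needed.

\section{Minimality and Potential}\label{sec:main}

Fix a stopping time $T$ of $(\Fc_t)$ which embeds $\mu$, and let $\Sc$ be the set of randomised stopping times $S\le T$. To obtain test functions which serve for all $S\in\Sc$ at once we need a minimax lemma. The compactness behind it is that of \citet{BaxterChacon:77}; we include a direct proof.

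\begin{lemma}\label{lem:minimax}
Let $X^1,X^2,\dots$ be bounded, continuous, $\Fc_\infty$-measurable processes, not necessarily adapted, and let $\eps>0$. Suppose that no $S\in\Sc$ satisfies $\E(X^i_S)\ge\eps$ for all $i$. Then some finite convex combination $X$ of the $X^i$ satisfies $\E(X_S)\le\eps$ for all $S\in\Sc$.
\end{lemma}

\begin{proof}
For $S\in\Sc$, let $A_t=\Pr(S\le t\,|\,\Fc_\infty)$ be its conditional distribution function. This process is non-decreasing, right-continuous and $[0,1]$-valued, with $A_T=1$. It is adapted to $(\Fc_t)$ because $U$ is independent of $\Fc_\infty$. Conversely, every such process arises from the element $S=\inf\{t:A_t\ge U\}$ of $\Sc$. These processes form a convex set, and $\E(X^i_S)=\E\int_{[0,T]}X^i_t\,dA_t$.

We first show that, for some $n$, the first $n$ inequalities cannot all be satisfied. Suppose instead that, for each $n$, they are satisfied by $A^n$. Let $\pi$ be a probability measure on the non-negative rationals which charges each of them. The sequence $(A^n)$ is bounded in $L^2(\Pr\otimes\pi)$. By weak compactness and Mazur's lemma, there are convex combinations $\tilde A^n$ of $A^n,A^{n+1},\dots$ which converge in norm. After passing to a subsequence they converge almost surely at every rational time. The process
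\[
A_t=\inf_{s>t,\ s\in\mathbb{Q}}\ \lim_n\tilde A^n_s
\]
is again of the above kind, and almost surely $d\tilde A^n\to dA$ weakly on $[0,T]$. By bounded convergence $A$ satisfies all the inequalities, contrary to hypothesis.

For this $n$, the convex set $\{(\E(X^1_S),\dots,\E(X^n_S)):S\in\Sc\}$ does not meet $[\eps,\infty)^n$. Separate the two sets by a hyperplane. Its normal has non-negative coordinates, and when these are scaled to sum to one they give the required weights.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\mu_0$ and $\mu$ be any probability measures on $\R$, let $B_0\sim\mu_0$, and let $T$ be a stopping time with $B_T\sim\mu$. The following are equivalent:
\begin{enumerate}
\item $T$ is minimal;
\item for all $S\in\Sc$,
\[
\E(L_T-L_S)=\sup_{x\in\R}\{v_\mu(x)-v_{\mu_S}(x)\};
\]
\item for every $\eps>0$ there is $w\in\Wc$ such that, for all $S\in\Sc$,
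\[
\E\big((L_T-L_S)\wedge1\big)\le\E\big(v_w(B_T)-v_w(B_S)\big)+\eps;
\]
\item there is a sequence $(w_n)$ in $\Wc$ such that, for all $S\in\Sc$,
\[
\lim_{n\to\infty}\E\big(v_{w_n}(B_T)-v_{w_n}(B_S)\big)=\E(L_T-L_S).
\]
\end{enumerate}
In (ii) and (iv) the two sides may be infinite.
\end{theorem}

\begin{proof}
If $S\in\Sc$ embeds $\mu$, then each of (ii), (iii) and (iv) forces $\E(L_T-L_S)=0$, and so $S=T$ by Lemma~\ref{lem:tanaka}. Hence each of them implies (i).

Suppose (i) holds, and let $S\in\Sc$. If $K(\mu_S,\mu)=\infty$, the identity in (ii) follows from Lemma~\ref{lem:tanaka}. Otherwise Proposition~\ref{prop:reduce}, applied in $(\bar\Fc_t)$, gives an embedding $S'$ of $\mu$ with $S\le S'\le T$ and $\ell_{S,S'}(0)=K(\mu_S,\mu)$. By minimality $S'=T$, and (ii) holds.

Now suppose (ii) holds. Fix $k,\eps>0$, enumerate the rationals as $x_1,x_2,\dots$, and put
\[
X^i_t=(L_T-L_{t\wedge T})\wedge k-G(x_i,B_T)+G(x_i,B_t).
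\]
If some $S\in\Sc$ had $\E(X^i_S)\ge\eps$ for all $i$, the continuity of potentials would give
\[
K(\mu_S,\mu)\le\E\big((L_T-L_S)\wedge k\big)-\eps<\E(L_T-L_S),
\]
contradicting (ii). So Lemma~\ref{lem:minimax} yields $w\in\Wc$ such that, for all $S\in\Sc$,
\begin{equation}\label{eqn:sandwich}
\E\big((L_T-L_S)\wedge k\big)-\eps\le\E\big(v_w(B_T)-v_w(B_S)\big)\le\E(L_T-L_S).
\end{equation}
The second inequality here comes from \eqref{eqn:tanakaw}. Taking $k=1$ gives (iii). Taking $k=n$ and $\eps=1/n$, and using monotone convergence, gives (iv).
\end{proof}

\begin{remark}
Apply (iii) to the time which equals $S$ on a set in $\bar\Fc_S$ and equals $T$ elsewhere. This gives
\[
\E\Big[\Big(v_w(B_S)-\E\big(v_w(B_T)\,\big|\,\bar\Fc_S\big)\Big)^+\Big]\le\eps\qquad\text{for all }S\in\Sc .
\]
So $v_w(B)$ satisfies, up to a uniformly small error, a conditional inequality of the kind found in Theorem~\ref{thm:cox}.
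\end{remark}

When $K$ is finite it is enough to test $S=0$, and the criterion becomes explicit.

\begin{theorem}\label{thm:finite}
Suppose that $K=K(\mu_0,\mu)<\infty$, and put
\[
g=K-v_\mu+v_{\mu_0},\qquad\scA=\{a\in[-\infty,\infty]:\liminf_{x\to a}g(x)=0\}.
\]
For an embedding $T$ of $\mu$ the following are equivalent:
\begin{enumerate}
\item $T$ is minimal;
\item $\E(L_T)=K$;
\item $\E(L^x_T)=g(x)$ for all $x\in\R$;
\item $\inf_{x\in\R}\E(L^x_T)=0$;
\item for some (equivalently, every) $a\in\scA$, we have $T\le H_a$ a.s.\ if $a$ is finite, and $\liminf_{x\to a}\E(L^x_T)=0$ if $a$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eqn:tanaka}, $\E(L^x_T)=g(x)+c$ for all $x$, where $c=\E(L_T)-K\in[0,\infty]$. Since $\inf g=0$, the set $\scA$ is non-empty. Also $L^a_t>0$ exactly when $t>H_a$, so $\E(L^a_T)=0$ if and only if $T\le H_a$ a.s. Each of (ii)--(v) therefore says that $c=0$.

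If $T$ is minimal, then $c=0$ by Theorem~\ref{thm:main}(ii) with $S=0$. Conversely, suppose that $c=0$ and that $S\le T$ embeds $\mu$. Then $\E(L_S)\ge K=\E(L_T)$, so $\ell_{S,T}(0)=0$, and $S=T$ by Lemma~\ref{lem:tanaka}.
\end{proof}

In this case we may take $w_n=\delta_{x_n}$ in \eqref{eqn:intro}, for any $x_n$ with $g(x_n)\to0$. Conditions (iv) and (v) are the Brownian counterpart of the halting states of \citet{LovaszWinkler:95}, which identify the stopping rules of least mean for a finite Markov chain.

\begin{remark}
Let us recover the tail condition of Theorem~\ref{thm:cox}. If $\mu_0$ and $\mu$ are integrable, then $g=u_{\mu_0}-u_\mu+C$ by Remark~\ref{rem:props}(iv), so the two definitions of $\scA$ agree. Stop the local martingale $(B_t-x)^+-\frac12L^x_t$ at $T\wedge\inf\{t:B_t\ge\gamma\}$, and let $\gamma\to\infty$. This gives
\[
\tfrac12\E(L^x_T)=\E(B_T-x)^+-\E(B_0-x)^++\lim_{\gamma\to\infty}\gamma\,\Pr(\ol B_T\ge\gamma).
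\]
The events $\{\ol B_T\ge\gamma\}$ and $\{T>H_\gamma\}$ differ by a subset of $\{B_0\vee B_T\ge\gamma\}$, which has probability $o(1/\gamma)$. Hence
\[
\lim_{x\to\infty}\E(L^x_T)=2\lim_{\gamma\to\infty}\gamma\,\Pr(T>H_\gamma),
\]
and similarly at $-\infty$. Condition (v), for every $a\in\scA$, is now the condition of Theorem~\ref{thm:cox}. Note that the limit there involving $a_+$ is automatic from $T\le H_\scA$ unless $a_+=\infty$, and likewise for $a_-$.
\end{remark}

\begin{remark}\label{rem:random}
Proposition~\ref{prop:reduce} uses no randomisation. So the equivalence of (i) and (ii) in Theorem~\ref{thm:main}, and the whole of Theorem~\ref{thm:finite}, remain true with the same proofs if only stopping times of $(\Fc_t)$ are allowed in Definition~\ref{def:minimal} and in $\Sc$. Conditions (iii) and (iv) of Theorem~\ref{thm:main} are then still sufficient. Our proof that they are necessary does use randomisation.
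\end{remark}

\section{Minimality and the Filtration}\label{sec:filtration}

Theorem~\ref{thm:finite} shows that, for $K<\infty$, minimality is determined by the law of $(B,T)$. In this section we prove that this fails for every pair with $K=\infty$. We first build a minimal embedding, which depends on an auxiliary variable $M$. We then append a superfluous loop, and show that the loop cannot be removed by anyone who does not see $M$.

Assume throughout the section that $K(\mu_0,\mu)=\infty$. The first step is to separate off the part of $\mu$ which is responsible for this.

\begin{lemma}\label{lem:split}
There is a non-integrable measure $\nu\le\mu$, with $\nu(\{0\})=0$, such that the function $h=v_\nu-v_\mu+v_{\mu_0}$ is non-negative and vanishes on $\{0\}\cup\supp(\nu)$.
\end{lemma}

\begin{proof}
Let $D=v_\mu-v_{\mu_0}$. On each of the two closed half-lines, let $\phi$ be the least concave majorant of $D^+$. Then $0\le\phi\le v_\mu$. By Remark~\ref{rem:props}(iii), $\phi=v_\nu$ for a finite measure $\nu$ with $\nu(\{0\})=0$. Since $D$ is unbounded above, $\nu$ is not integrable. Clearly $h=\phi-D\ge0$ and $h(0)=0$.

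Suppose that $h(x)>0$. If $\phi(x)>D^+(x)$, then the least concave majorant $\phi$ is affine near $x$. Otherwise $\phi(x)=0$, and by concavity $\phi$ vanishes on the half-line containing $x$. In both cases $x\notin\supp(\nu)$.

Let $x\le y$ be zeros of $h$ with $0\notin[x,y]$. As $h\ge0$,
\[
0\le h'(y+)-h'(x-)=2(\mu-\mu_0-\nu)([x,y]),
\]
so $\nu([x,y])\le\mu([x,y])$. Since $\nu$ is carried by the closed set $\{h=0\}$, it follows that $\nu(J)\le\mu(J)$ for every compact interval $J$ not containing $0$. Hence $\nu\le\mu$.
\end{proof}

Put $p=\nu(\R)\in(0,1]$ and $\eta=\mu-\nu+p\delta_0$. Then $\eta$ is a probability measure with $v_\eta-v_{\mu_0}=-h$, so $K(\mu_0,\eta)=0$. We will embed $\eta$, and then carry mass $p$ from the origin to $\nu$.

For the second stage we use the exit time from a randomly chosen member of a nested family of intervals. This device goes back to \citet{Skorokhod:65}; see also \citet[Lemma 2.1]{GushchinUrusov}. For $m>0$ define
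\begin{align*}
a_m&=\inf\Big\{x>0:\int_{[-x,0)}|y|\,\nu(dy)\ge m\Big\},\\
b_m&=\inf\Big\{x>0:\int_{(0,x]}y\,\nu(dy)\ge m\Big\},
\end{align*}
with $\inf\emptyset=\infty$. The intervals $I_m=(-a_m,b_m)$ increase with $m$ and contain $(-m,m)$. Their finite endpoints lie in $\supp(\nu)$, and at least one endpoint is finite because $\nu$ is not integrable. With $1/\infty=0$, let
\[
r_m=\frac1{a_m}+\frac1{b_m},\qquad w_m=\frac1{r_m}\Big(\frac{\delta_{-a_m}}{a_m}+\frac{\delta_{b_m}}{b_m}\Big)\in\Wc .
\]
So $w_m$ is the exit law from $I_m$ of Brownian motion started at $0$. The map $m\mapsto b_m$ carries Lebesgue measure on $\{m:b_m<\infty\}$ to $y\,\nu(dy)$ on $(0,\infty)$, and similarly for $a_m$. Therefore
\begin{equation}\label{eqn:mixture}
\int_0^\infty w_m\,r_m\,dm=\nu,\qquad\int_0^\infty r_m\,dm=p .
\end{equation}
The potential of $w_m$ is
\[
f_m(y):=v_{w_m}(y)=\frac2{r_m}\min\Big\{1,\frac{y^-}{a_m}+\frac{y^+}{b_m}\Big\},
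\]
which equals $2/r_m$ off $I_m$. By \eqref{eqn:tanakaw}, a Brownian motion started at $y$ with $|y|\le m/2$ has, on leaving $I_m$, an expected local time at zero of
\begin{equation}\label{eqn:gain}
\frac2{r_m}-f_m(y)\ge\frac1{r_m}.
\end{equation}

Now take $B,Y,V,M$ independent, where $Y\sim\eta$, $V$ is uniform on $(0,1)$, and $M$ has density $r_m/p$. Let $(\Hc_t)$ be the filtration generated by $B$, with $Y$ and $V$ known at time $0$. Let $(\Gc_t)$ be the filtration in which $M$ is known at time $0$ as well.

Apply Proposition~\ref{prop:reduce} to the times $0\le H_Y$, in the filtration generated by $B$ and $Y$ alone. Together with \eqref{eqn:tanaka}, it gives an embedding $T_1$ of $\eta$ with
\begin{equation}\label{eqn:T1}
\E(L^x_{T_1})=h(x)\quad\text{for all }x .
\end{equation}
In particular $L_{T_1}=0$ a.s. The event $F=\{B_{T_1}=0,\ V\le p/\eta(\{0\})\}$ has probability $p$. Set
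\[
T_2=\inf\{t\ge T_1:B_t\notin I_M\}\ \text{ on }F,\qquad T_2=T_1\ \text{ off }F .
\]
By \eqref{eqn:mixture}, $T_2$ embeds $\eta-p\delta_0+\nu=\mu$.

\begin{lemma}\label{lem:exact}
Let $S\le T_2$ be a stopping time of $(\bar\Gc_t)$. Put $R=S\vee T_1$ and $\rho_m=T_2\wedge\inf\{t\ge R:B_t\notin I_m\}$. Then
\[
\E\big(f_m(B_{T_2})-f_m(B_S)\big)=\E(L_{\rho_m}-L_R).
\]
\end{lemma}

\begin{proof}
We split the increment at $R$ and at $\rho_m$. First,
\[
f_m(B_R)-f_m(B_S)=f_m(B_{T_1})-f_m(B_{S\wedge T_1}).
\]
This has mean zero by \eqref{eqn:tanakaw}, since \eqref{eqn:T1} shows that no local time accrues before $T_1$ at $0$ or on $\supp(w_m)$.

Next, no local time accrues on $\supp(w_m)$ between $R$ and $\rho_m$. So \eqref{eqn:tanakaw} gives $\E(f_m(B_{\rho_m})-f_m(B_R))=\E(L_{\rho_m}-L_R)$.

Finally, if $\rho_m<T_2$, then $F$ occurs and $B_{\rho_m}\in I_M\setminus I_m$. In that case $I_M\supseteq I_m$, so $B_{T_2}\notin I_m$ too, and $f_m(B_{T_2})=f_m(B_{\rho_m})=2/r_m$.
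\end{proof}

As $m\to\infty$ the right-hand side increases to $\E(L_{T_2}-L_S)$. Thus $T_2$ satisfies Theorem~\ref{thm:main}(iv) with the explicit measures $w_m$, and is minimal in $(\Gc_t)$.

To hide $M$ we use a standard fact about progressive enlargement; see \citet{JeulinYor:78}.

\begin{lemma}\label{lem:enlarge}
Let $(\Hc_t)$ be any filtration and $T$ a finite random time, and let $(\Fc_t)$ be the usual augmentation of $(\Hc_t\vee\sigma(T\wedge t))$. Then every $(\bar\Fc_t)$-stopping time $S\le T$ equals $\sigma\wedge T$ a.s., for some possibly infinite $(\bar\Hc_t)$-stopping time $\sigma$.
\end{lemma}

\begin{proof}
For rational $t>0$ we have $\{S<t\}\in\bar\Hc_t\vee\sigma(T\wedge t)$. Since $T\wedge t$ is constant on $\{T>t\}$, there is $\Lambda_t\in\bar\Hc_t$ which agrees with $\{S<t\}$ on $\{T>t\}$. Take $\sigma(\omega)=\inf\{t\in\mathbb{Q},\ t>0:\omega\in\Lambda_t\}$.
\end{proof}

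\begin{theorem}\label{thm:filtration}
Suppose that $K(\mu_0,\mu)=\infty$. Then there are filtrations $(\Fc_t)\subseteq(\Gc_t)$, a process $B$ with $B_0\sim\mu_0$ which is a Brownian motion in both, and an $(\Fc_t)$-stopping time $T$ embedding $\mu$, such that $T$ is minimal in $(\Fc_t)$ but not in $(\Gc_t)$.
\end{theorem}

\begin{proof}
Off $F$, put $T=T_2$. On $F$, continue from $T_2$ until $B$ has moved a distance $1$, and let $T$ be the next return to $B_{T_2}$. Then $B_T=B_{T_2}$ and $\Pr(T>T_2)=p>0$, so $T$ embeds $\mu$ and is not minimal in $(\Gc_t)$.

A loop of this kind started at $y$ has expected local time $1$ at $y$. It begins and ends at the same point, so by \eqref{eqn:tanaka} it has expected local time $1$ at every level. Hence
\begin{equation}\label{eqn:loop}
\E(L_T-L_{T_2})\le1 .
\end{equation}

Define $(\Fc_t)$ from $(\Hc_t)$ and $T$ as in Lemma~\ref{lem:enlarge}. It is contained in $(\Gc_t)$, so $B$ is an $(\Fc_t)$-Brownian motion. Let $S=\sigma\wedge T$ be an $(\bar\Fc_t)$-stopping time which embeds $\mu$. We must show that $S=T$.

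Suppose that $\Pr(F,S<T)>0$. Then $\Pr(F,\sigma<\infty)>0$, so for some $t$ and $N$ the event
\[
\Lambda=F\cap\Big\{\sigma\vee T_1\le t,\ \sup_{s\le t}|B_s|\le N\Big\}\in\bar\Hc_t
\]
has positive probability. It is independent of $M$. Apply Lemma~\ref{lem:exact} to $S'=S\wedge T_2$, with $m>2N$. On $\Lambda\cap\{2N\le M\le m\}$ we have $R\le t<T_2=\rho_m$ and $|B_t|\le M/2$. By the Markov property at $t$ and \eqref{eqn:gain},
\[
\E\big(f_m(B_{T_2})-f_m(B_{S'})\big)\ge\Pr(\Lambda)\int_{2N}^m\frac1{r_u}\,\frac{r_u}{p}\,du\ge\Pr(\Lambda)(m-2N).
\]
On the other hand, by \eqref{eqn:tanakaw} and \eqref{eqn:loop},
\[
\E\big(f_m(B_S)-f_m(B_{S'})\big)=\E\big(f_m(B_{S\vee T_2})-f_m(B_{T_2})\big)\le1 .
\]
The two left-hand sides are equal, because $S$ and $T_2$ both embed $\mu$. This is impossible for large $m$.

So $S=T$ a.s.\ on $F$. Off $F$ we have $L_T=L_{T_1}=0$. Hence $\ell_{S,T}(0)=0$, and $S=T$ by Lemma~\ref{lem:tanaka}.
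\end{proof}

The proof shows that $T$ is minimal in $(\Fc_t)$ even when randomisation is allowed, and fails to be minimal in $(\Gc_t)$ even when it is not. So when $K=\infty$, any characterisation must refer to the filtration, as the conditions of Theorem~\ref{thm:main} do through $\Sc$.

\section{Hitting an Independent Level}\label{sec:example}

We finish with the simplest embedding of all. Let $B_0=0$, let $Y\sim\mu$ be independent of $B$, and let $T=H_Y$. We work in the filtration generated by $B$ and $T$, in which the level is not seen until it is reached. When the target has mass on both sides of zero, one might expect this embedding to be always wasteful. That is not so.

\begin{prop}\label{prop:example}
Suppose that, for some $\theta,c_1,c_2>0$ and all $u\ge1$, both $\mu((u,\infty))$ and $\mu((-\infty,-u))$ lie between $c_1u^{-\theta}$ and $c_2u^{-\theta}$. Then $H_Y$ is minimal if and only if $\theta<1$.
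\end{prop}

\begin{proof}
We may take $c_2\ge1$, so that the upper bounds hold for all $u>0$. By Lemma~\ref{lem:enlarge}, the elements of $\Sc$ are the times $S=\sigma\wedge T$, where $\sigma$ is a possibly infinite randomised stopping time of $B$. The pair $(B,\sigma)$ is independent of $Y$.

If $\theta>1$, then $\E(L_T)=2\E|Y|>2\max\{\E(Y^+),\E(Y^-)\}=K$, so $T$ is not minimal by Theorem~\ref{thm:finite}.

Let $\theta<1$, and suppose that $\Pr(S<T)>0$. Choose $N\ge1$ with $c=\Pr(\sigma<\infty,\ol B_\sigma\le N)>0$. For $u\ge N$,
\[
\Pr(S<T,B_T>u)\ge c\,c_1u^{-\theta}.
\]
If $S<T$ and $B_S>u$, then $H_u\le\sigma<\infty$ and $Y\notin[\ul B_{H_u},u]$. With $\xi_u=u/|\ul B_{H_u}|$, this gives
\[
\Pr(S<T,B_S>u)\le c_2u^{-\theta}\,\E\big(1+\xi_u^\theta;\ H_u\le\sigma<\infty\big).
\]
Now $\Pr(\xi_u>z)=1/(1+z)$ for every $u$, so the variables $\xi_u^\theta$ are uniformly integrable. Also $\Pr(H_u\le\sigma<\infty)\to0$. The last bound is therefore $o(u^{-\theta})$, and $B_S$ cannot have law $\mu$. So $T$ is minimal.

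Finally let $\theta=1$. We exhibit a time $S$ for which Theorem~\ref{thm:main}(ii) fails. For $N\ge1$ put
\[
\sigma_+=\inf\{t:B_t\ge N\vee(\ul B_t)^2\},
\]
and define $\sigma_-$ in the same way from $-B$. Let $\sigma$ be $\sigma_+$ or $\sigma_-$ according as $U\le\frac12$ or not, and let $S=\sigma\wedge T$. If $\sigma_+<\infty$ and $4^k\le B_{\sigma_+}<4^{k+1}$, then $B$ hits $4^k$ before $-2^{k+1}$. Hence
\[
\Pr(\sigma<\infty)=\Pr(\sigma_+<\infty)\le\sum_{k:\,4^{k+1}>N}2^{1-k}.
\]
Fix $N$ so large that this is at most $\min\{1/2,\ c_1/(48c_2)\}$.

Let $u\ge N$. With probability at least $1/2$ the process hits $-\sqrt u$ before $\sigma_+$. From there it hits $4u$ before $-2\sqrt u$ with probability at least $1/(6\sqrt u)$. When both happen, we have $\sigma_+<\infty$, $B_{\sigma_+}\ge u$ and $\ul B_{\sigma_+}>-2\sqrt u$. If in addition $U\le\frac12$ and $Y<-2\sqrt u$, then $S=\sigma_+<T$. Therefore
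\begin{align*}
\Pr(S<T,B_S\ge u)&\ge\frac12\cdot\frac1{6\sqrt u}\cdot\frac12\cdot\frac{c_1}{2\sqrt u}=\frac{c_1}{48u}\\
&\ge\Pr(\sigma<\infty,Y>u)\ge\Pr(S<T,B_T>u).
\end{align*}
By Remark~\ref{rem:props}(i), $v_\mu-v_{\mu_S}$ is non-increasing on $[N,\infty)$. The symmetric statement holds on $(-\infty,-N]$, so $K(\mu_S,\mu)\le2N$.

On the other hand, choose $N'$ such that $\Lambda=\{\sigma<\infty,\ \sup_{t\le\sigma}|B_t|\le N'\}$ has positive probability. On $\Lambda\cap\{Y>2N'\}$ we have $S=\sigma<T$. Given $Y$ and the path up to $\sigma$, the expected local time at zero still to come is then $2(Y-B_\sigma^+)\ge Y$. So
\[
\E(L_T-L_S)\ge\Pr(\Lambda)\,\E(Y;Y>2N')=\infty .
\]
By Theorem~\ref{thm:main}, $T$ is not minimal.
\end{proof}

For a symmetric stable target, then, $H_Y$ is minimal exactly when the index is less than one. For the Cauchy law we never had to find the smaller embedding: an inequality between tails was enough, and Proposition~\ref{prop:reduce} supplies the rest.

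\end{document}
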